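\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathsf H}\newcommand{\II}{\mathsf I}
\newcommand{\F}{\mathbb F}\newcommand{\T}{\mathcal T}
\title{The Storage--Bandwidth Tradeoff\\for Exact Repair with $d=k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine the storage--bandwidth tradeoff of $(n,k,d)$ exact-repair regenerating codes for $d=k$ and all $n>k$, with no assumption of linearity. A file of size $B$, node size $\alpha$ and message size $\beta$ must satisfy
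\[
r(r+1)B\le r(r-1)(k+1)\alpha+k(k+1)\beta\qquad(1\le r\le k),
\]
and together with $B\le k\alpha$ these inequalities describe the achievable region. They were known for linear codes, and for arbitrary codes when $k\le4$. For all $d\ge k\ge3$ we also determine the two edges of the tradeoff nearest the minimum-storage point. Both proofs stack conditional copies of the code and use only Shannon inequalities on the result. Finally, we show for all $(n,k,d)$ that every cascade code of Elyasi and Mohajer is optimal among linear codes.
\end{abstract}

\section{Introduction and main results}
The exact-repair problem asks how large a file can be stored on $n$ nodes if any $k$ nodes must recover it and any $d$ nodes must be able to rebuild a lost node from short messages. Dimakis et al.~\cite{DGWWR} introduced the model and solved the version in which the new node may differ from the lost one. When the new node must be identical, the tradeoff between storage and repair bandwidth is a central open problem of the subject~\cite{Survey}. We solve it for $d=k$ and determine part of it for $d>k$.

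Let $1\le k\le d<n$. An $(n,k,d)$ \emph{code} with parameters $(\alpha,\beta,B)$ consists of a finitely supported random variable $M$ with $\HH(M)=B>0$ and functions $W_1,\ldots,W_n$ of $M$, each of entropy at most $\alpha$, such that:
\begin{enumerate}
\item any $k$ of the $W_i$ determine $M$;
\item for each node $j$ and each set of $d$ other nodes, every node $i$ in the set can send a function of $W_i$ of entropy at most $\beta$, so that the $d$ messages determine $W_j$.
\end{enumerate}
The code is \emph{linear} if $M$ is uniform on a vector space over a finite field and all these functions are linear; the parameters then count field symbols. Let $\T(n,k,d)$ be the closure of the set of pairs $(\alpha/B,\beta/B)$. It is closed under increasing either coordinate. It is also convex, since independent codes can be stored side by side. Throughout, put
\[
e=d-k,\qquad q=e+1,\qquad \phi=\alpha-q\beta,\qquad \rho=k\alpha-B.
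\]

Our bounds are compared with the \emph{cascade codes}. Elyasi and Mohajer~\cite{Cascade} proved that, for every $(n,k,d)$ and $1\le\mu\le k$, there is a linear code over every sufficiently large finite field with
\begin{equation}\label{eq:cascade}
\alpha_\mu=\sum_{m=0}^{\mu}e^{\mu-m}\binom km,\qquad
\beta_\mu=\sum_{m=1}^{\mu}e^{\mu-m}\binom{k-1}{m-1},\qquad
B_\mu=k\alpha_\mu-\binom{k}{\mu+1},
\end{equation}
where $0^0=1$; see also~\cite{DLW}. For $d=k$ these are their determinant codes~\cite{Det}. Write $P_\mu=(\alpha_\mu/B_\mu,\beta_\mu/B_\mu)$. The points $P_1$ and $P_k$ have minimum bandwidth and minimum storage, respectively. It is conjectured that the polygon through $P_1,\ldots,P_k$ is the true tradeoff~\cite{Cascade,DLW}. The case $k\le2$ is classical. The main further cases with a matching converse are
\begin{center}\small
\begin{tabular}{@{}llll@{}}\toprule
Codes & Work & Year & Parameters\\\midrule
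Linear & Prakash--Krishnan; Elyasi et al.; Duursma~\cite{PK,EMT,Short} & 2015 & $(k+1,k,k)$\\
Linear & Elyasi--Mohajer~\cite{Det} & 2016 & $(n,k,k)$\\\midrule
Arbitrary & Tian~\cite{Tian,Tian5} & 2014/2015 & $(4,3,3)$, $(5,4,4)$\\
Arbitrary & Sasidharan et al.~\cite{Sasi} & 2016 & $(d+1,3,d)$\\
\textbf{Arbitrary} & \textbf{This work} & \textbf{2026} & $\boldsymbol{(n,k,k)}$\\\bottomrule
\end{tabular}
\end{center}
Tian's proofs were found by computer. The general bounds for arbitrary codes~\cite{Duursma,MT,Sasi} leave a gap, and I know of no earlier result excluding a nonlinear advantage for $d=k\ge5$.

\paragraph{Where the proofs come from.}
The method is taken from Farnamfar's work on the Katz--Tao exponent~\cite{Farnamfar}. One glues many conditional copies onto a configuration, transports equal laws between them, and applies Shannon inequalities to the whole stack. The copy step goes back to Zhang and Yeung~\cite{ZY,DFZ}.

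Here the copies stand in for intersections of subspaces, which have no general counterpart for random variables. A similar use of auxiliary variables appears in~\cite{MMRV}. The recursion behind Theorem~\ref{thm:main} is the linear one of Prakash--Krishnan and Duursma~\cite{PK,Short}. The new point is that a layer of copies performs each shortening step with no loss. The powers of $q$ in Theorem~\ref{thm:edge} are modelled on intersection bounds for the repair subspaces of minimum-storage codes~\cite{GTC,BK}.

\begin{theorem}[The tradeoff for $d=k$]\label{thm:main}
Every $(n,k,d)$ code satisfies, for every integer $r\ge1$,
\begin{equation}\label{eq:main}
r(r+1)B\le r(r-1)(d+1)\alpha+d(d+1)\beta.
\end{equation}
Consequently $\T(n,k,k)$ is exactly the region defined by $B\le k\alpha$ and \eqref{eq:main} for $1\le r\le k$. Its vertices are
\begin{equation}\label{eq:vertices}
P_\mu=\Bigl(\frac{\mu+1}{\mu(k+1)},\ \frac{\mu+1}{k(k+1)}\Bigr),\qquad 1\le\mu\le k.
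\end{equation}
\end{theorem}

\begin{theorem}[Two edges for every $d$]\label{thm:edge}
Every $(n,k,d)$ code with $k\ge2$ satisfies
\begin{equation}\label{eq:edge}
\beta\ge\sum_{m=1}^{k-1}q^{m-1}\bigl((m+1)\phi-m\rho\bigr).
\end{equation}
Consequently, for $k\ge3$, the path $P_{k-2}P_{k-1}P_k$ lies on the boundary of $\T(n,k,d)$.
\end{theorem}

For the last result define $h:(-\infty,k)\to[0,\infty)$ recursively by
\begin{equation}\label{eq:h}
h(s)=0\quad(s\le0),\qquad h(s)=\frac{s}{k-s}\bigl(1+e\,h(s-1)\bigr)\quad(0<s<k).
\end{equation}

\begin{theorem}[Optimality of cascade codes among linear codes]\label{thm:linear}
Every linear $(n,k,d)$ code with $\phi>0$ satisfies
\begin{equation}\label{eq:linear}
\beta\ge\phi\,h\Bigl(\frac{k\phi}{\rho}-1\Bigr).
\end{equation}
Consequently, for $1\le\mu\le k$ and $c>0$, a linear code with $(\alpha,\beta)=c(\alpha_\mu,\beta_\mu)$ has $B\le cB_\mu$.
\end{theorem}

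\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Result & Codes & Proof ingredients & Shown to be optimal\\\midrule
Theorem~\ref{thm:main} & Arbitrary, $d=k$ & Layers of copies & The whole polygon\\
Theorem~\ref{thm:edge} & Arbitrary, $d\ge k$ & A tree of copies & The path $P_{k-2}P_{k-1}P_k$\\
Theorem~\ref{thm:linear} & Linear, $d\ge k$ & Slope filtrations & Every $P_\mu$\\\bottomrule
\end{tabular}
\caption{The three converses and their scope.}
\end{table}

Section~\ref{sec:config} builds the two stacks and Section~\ref{sec:ineq} derives \eqref{eq:main} and \eqref{eq:edge}. Section~\ref{sec:linear} proves \eqref{eq:linear}. The comparison with cascade codes is made in Section~\ref{sec:consequences}.

\section{Entropy and conditional copies}\label{sec:entropy}
All random variables are finitely supported. We use the chain rule, the fact that conditioning does not increase entropy, and the following construction.

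\begin{lemma}[Simultaneous copies]\label{lem:copy}
Let $G_1,\ldots,G_m$ be functions of a random variable $\Omega$. For each $i$, let $(T_i,G_i^*)$ be a random pair, on any probability space, such that $G_i^*$ has the law of $G_i$. There are variables $U_1,\ldots,U_m$, jointly distributed with $\Omega$, such that:
\begin{enumerate}
\item $(U_i,G_i)$ has the law of $(T_i,G_i^*)$ for each $i$;
\item if $Z$ is a function of each $G_i$, then
\begin{equation}\label{eq:cost}
\II(U_1,\ldots,U_m;\Omega\mid Z)\le\sum_i\II(U_i;G_i\mid Z).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\Omega=\omega$, draw the $U_i$ independently, using for $U_i$ the law of $T_i$ conditioned on $G_i^*=G_i(\omega)$. This gives the first property and the identity
\[
\HH(U_1,\ldots,U_m\mid\Omega)=\sum_i\HH(U_i\mid G_i).
\]
Subtracting it from $\HH(U_1,\ldots,U_m\mid Z)\le\sum_i\HH(U_i\mid Z)$ gives \eqref{eq:cost}.
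\end{proof}
We call $U_i$ a \emph{copy of $T_i$ over $G_i$}.

\section{Stacked configurations}\label{sec:config}
\subsection{The initial page}
Keep only the first $N=d+1$ nodes of a code. Each of them is rebuilt from the other $d$. Write $S_{ij}$ for the message from node $i$ to node $j$, so that
\begin{equation}\label{eq:repair}
\HH(S_{ij}\mid W_i)=0,\qquad \HH\bigl(W_j\mid (S_{ij})_{i\ne j}\bigr)=0.
\end{equation}
From now on all nodes belong to $[N]=\{1,\ldots,N\}$. We write $W_A=(W_i)_{i\in A}$ and $W_{<j}=(W_i)_{i<j}$.

If $|K|=k$ and $j\in K$, then $W_j$ is determined by $W_{K\setminus j}$ and the $q$ messages from outside $K$. Hence $B\le k\alpha$ and $B\le(k-1)\alpha+q\beta$. These are the familiar cut-set bounds
\begin{equation}\label{eq:cutset}
\rho\ge0,\qquad\rho\ge\phi.
\end{equation}

\subsection{Layers}
Let $Z$ be any variable jointly distributed with $M$. For every $j\in[N]$, attach a copy $U_j$ of $W_{<j}$ over $(W_j,Z)$, using Lemma~\ref{lem:copy} with $\Omega=(M,Z)$. We say that
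\[
Z^+=(Z,U_1,\ldots,U_N)
\]
is obtained from $Z$ by \emph{adding a layer}. Since $(U_j,W_j,Z)$ and $(W_{<j},W_j,Z)$ have equal laws,
\begin{equation}\label{eq:transport}
\HH\bigl(f(W_j)\mid Z^+\bigr)\le\HH\bigl(f(W_j)\mid U_j,Z\bigr)=\HH\bigl(f(W_j)\mid W_{<j},Z\bigr)
\end{equation}
for every function $f$. Thus, for all nodes at once, $Z^+$ predicts a node at least as well as its predecessors do. The stack for Theorem~\ref{thm:main} is $Z_0=\text{constant}$, $Z_{t+1}=Z_t^+$. Each layer copies over all the earlier layers.

\subsection{Witnesses}
The stack for Theorem~\ref{thm:edge} is a $q$-ary tree. It is built from variables that record information shared by several messages of one node.

\begin{definition}
Let $j\in[N]$ and let $A\subseteq[N]\setminus\{j\}$ be nonempty. A \emph{witness} for $(j,A)$ is a variable $U$ jointly distributed with $W_j$. Its \emph{value} is
\[
\sum_{l\in A}\bigl(\beta-\HH(S_{jl}\mid U)\bigr)-(|A|-1)\,\II(U;W_j).
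\]
\end{definition}
The value depends only on the law of $(U,W_j)$, so a copy of $U$ over $W_j$ has the same value. A constant witness has nonnegative value. If $|A|=1$, every witness has value at most $\beta$.

\section{The entropy inequalities}\label{sec:ineq}
For $Z$ jointly distributed with $M$, define the remaining file size, redundancy and backward bandwidth by
\[
B(Z)=\HH(M\mid Z),\qquad R(Z)=\sum_{j}\HH(W_j\mid Z)-B(Z),\qquad b(Z)=\sum_{j>l}\HH(S_{jl}\mid Z).
\]
Since $M$ and $W_{[N]}$ determine each other, the chain rule gives
\begin{equation}\label{eq:chain}
B(Z)=\sum_j\HH(W_j\mid W_{<j},Z),\qquad R(Z)=\sum_j\II(W_j;W_{<j}\mid Z).
\end{equation}

\begin{proposition}[One layer]\label{prop:layer}
For every $Z$,
\[
B(Z^+)\ge B(Z)-R(Z),\qquad R(Z^+)\le R(Z),\qquad b(Z^+)\le b(Z)-B(Z).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:cost}, equality of laws and \eqref{eq:chain},
\[
B(Z)-B(Z^+)=\II(U_1,\ldots,U_N;M\mid Z)\le\sum_j\II(W_{<j};W_j\mid Z)=R(Z).
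\]
This is the first inequality. By \eqref{eq:transport} and \eqref{eq:chain} we have $\sum_j\HH(W_j\mid Z^+)\le B(Z)$. Subtracting the first inequality gives the second.

For the third, fix $l$ and put $S=(S_{jl})_{j>l}$. If $j>l$, then $W_{<j}$ determines $W_l$, $W_{<l}$ and every $S_{il}$ with $l<i<j$. So \eqref{eq:transport} and the chain rule give
\[
\sum_{j>l}\HH(S_{jl}\mid Z^+)\le\sum_{j>l}\HH(S_{jl}\mid W_{<j},Z)\le\HH(S\mid W_l,W_{<l},Z).
\]
By \eqref{eq:repair}, $S$ and $W_{<l}$ together determine $W_l$. Therefore
\begin{align*}
\HH(S\mid W_l,W_{<l},Z)&=\HH(S\mid W_{<l},Z)-\HH(W_l\mid W_{<l},Z)\\
&\le\sum_{j>l}\HH(S_{jl}\mid Z)-\HH(W_l\mid W_{<l},Z).
\end{align*}
Sum over $l$ and apply \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
We have $B(Z_0)=B$, $R(Z_0)\le N\alpha-B$ and $b(Z_0)\le\binom N2\beta$. The first two inequalities of Proposition~\ref{prop:layer} give $B(Z_t)\ge B-t(N\alpha-B)$ for every $t$. The third then gives
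\[
0\le b(Z_r)\le b(Z_0)-\sum_{t=0}^{r-1}B(Z_t)\le\binom N2\beta-rB+\binom r2(N\alpha-B).
\]
Multiply by $2$ and substitute $N=d+1$.
\end{proof}

\begin{proposition}[One level of the tree]\label{prop:tree}
Let $1\le m\le k-1$. Suppose that every pair $(i,A')$ with $|A'|=m+1$ has a witness of value at least $v$. Then every pair $(j,A)$ with $|A|=m$ has a witness of value at least
\[
qv+(m+1)\phi-m\rho.
\]
\end{proposition}
\begin{proof}
Put $A'=A\cup\{j\}$. Choose $K\supseteq A'$ with $|K|=k$, and let $O=[N]\setminus K$, so that $|O|=q$. For each $i\in O$, attach over $W_i$ a copy $U_i$ of a witness for $(i,A')$ of value at least $v$. Set
\[
Z=(U_i)_{i\in O},\qquad w=\sum_{i\in O}\II(U_i;W_i),\qquad c_l=\sum_{i\in O}\HH(S_{il}\mid U_i)\quad(l\in A').
\]
By \eqref{eq:cost}, $\HH(M\mid Z)\ge B-w$. Adding the values of the $q$ witnesses gives
\begin{equation}\label{eq:values}
(m+1)q\beta-\sum_{l\in A'}c_l-mw\ge qv.
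\end{equation}

The new witness is $Y=(Z,W_{K\setminus j})$. Put $y=\HH(W_j\mid Y)$. Then $\II(Y;W_j)\le\alpha-y$, and repairing node $j$ gives $y\le c_j$.

Fix $l\in A$ and put $T=(Z,W_{K\setminus\{j,l\}})$, so that $Y$ and $(T,W_l)$ determine each other. Since $W_K$ determines $M$,
\[
B-w\le\HH(W_K\mid Z)\le(k-2)\alpha+\HH(W_l\mid T)+y.
\]
Repairing node $l$ gives $\HH(W_l\mid T,S_{jl})\le c_l$, and hence
\[
\HH(W_l\mid T)+\HH(S_{jl}\mid Y)=\HH(W_l,S_{jl}\mid T)\le\beta+c_l.
\]
The last two displays imply $\beta-\HH(S_{jl}\mid Y)\ge2\alpha-\rho-w-y-c_l$. So the value of $Y$ is at least
\[
m(2\alpha-\rho-w-y)-\sum_{l\in A}c_l-(m-1)(\alpha-y)
=(m+1)\alpha-m\rho-mw-y-\sum_{l\in A}c_l.
\]
Now use $y\le c_j$ and \eqref{eq:values}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:edge}]
Begin with constant witnesses for sets of size $k$, and $v=0$. Apply Proposition~\ref{prop:tree} for $m=k-1,\ldots,1$. This produces a witness for a one-element set whose value is at least the right side of \eqref{eq:edge}. Its value is at most $\beta$.
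\end{proof}

\section{Linear codes: slopes in place of witnesses}\label{sec:linear}
For a linear code a witness can be taken to be a subspace. Optimal subspaces are nested, and this allows all multiplicities of overlap to be treated together.

\subsection{The slope measure}
A \emph{family} is a finite-dimensional vector space $E$ with subspaces $(E_l)_{l\in A}$. For a subspace $U\subseteq E$ and $t\ge0$, put
\[
\deg U=\sum_{l\in A}\dim(U\cap E_l),\qquad v_t(U)=\deg U-t\dim U,\qquad\Phi(t)=\max_Uv_t(U).
\]
The next lemma is the Harder--Narasimhan filtration~\cite{HN,FW} in this setting.

\begin{lemma}\label{lem:slopes}
For each $t\ge0$, one maximizer $F(t)$ of $v_t$ contains all the others. There is a finitely supported measure $\nu$ on $[0,|A|]$, the \emph{slope measure}, such that
\begin{equation}\label{eq:slopes}
\dim F(t)=\nu[t,\infty),\qquad\deg F(t)=\int_{[t,\infty)}s\,d\nu,\qquad\Phi(t)=\int(s-t)_+\,d\nu.
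\end{equation}
If $\Phi_j$ is defined like $\Phi$ with $E_j$ omitted, then
\begin{equation}\label{eq:delete}
\sum_{j\in A}\Phi_j(t)\le\int\bigl((|A|-s)(s-t)_++s(s-1-t)_+\bigr)\,d\nu.
\end{equation}
\end{lemma}
\begin{proof}
We have $\deg(U+U')+\deg(U\cap U')\ge\deg U+\deg U'$, and $\dim$ satisfies this with equality. If $t\le t'$ and $U,U'$ maximize $v_t,v_{t'}$, respectively, then
\[
v_t(U+U')-v_t(U)\ge v_t(U')-v_t(U\cap U')\ge v_{t'}(U')-v_{t'}(U\cap U')\ge0.
\]
So $F(t)$ exists and decreases with $t$. Also $F(0)=E$, and $F(t)=0$ for $t>|A|$.

Let $0=F_0\subsetneq\cdots\subsetneq F_c=E$ be the values of $F$. For $a\ge1$, let $s_a$ be the supremum of the $t$ with $F(t)=F_a$. By continuity both $F_a$ and $F_{a-1}$ maximize $v_{s_a}$, and $F(s_a)=F_a$. Put $G_a=F_a/F_{a-1}$, and let $G_{a,l}$ be the image of $E_l\cap F_a$ in $G_a$. Maximality gives
\begin{equation}\label{eq:semistable}
\sum_l\dim(X\cap G_{a,l})\le s_a\dim X\qquad(X\subseteq G_a),
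\end{equation}
with equality for $X=G_a$. Thus $\nu=\sum_a(\dim G_a)\delta_{s_a}$ satisfies \eqref{eq:slopes}.

For $U\subseteq E$, let $U_a$ be the image of $U\cap F_a$ in $G_a$. Then $\dim U=\sum_a\dim U_a$ and $\dim(U\cap E_l)\le\sum_a\dim(U_a\cap G_{a,l})$. Fix $j$ and put $x_a=\dim(U_a\cap G_{a,j})$ and $y_a=\dim U_a-x_a$. By \eqref{eq:semistable},
\[
\sum_{l\ne j}\dim(U\cap E_l)-t\dim U\le\sum_a\bigl((s_a-t)y_a+(s_a-1-t)x_a\bigr).
\]
Since $x_a\le\dim G_{a,j}$ and $y_a\le\dim G_a-\dim G_{a,j}$, it follows that
\[
\Phi_j(t)\le\sum_a\bigl((s_a-t)_+(\dim G_a-\dim G_{a,j})+(s_a-1-t)_+\dim G_{a,j}\bigr).
\]
Sum over $j$, using $\sum_j\dim G_{a,j}=s_a\dim G_a$.
\end{proof}

\subsection{Nodes and relations}
Fix a linear code over $\F$ with $\phi>0$; in particular $\beta<\alpha$. Describe node $i$ by the space $V_i=\F^\alpha$ and the linear map $\iota_i:V_i\to(\F^B)^*$ that sends a coefficient vector to the corresponding stored linear form. The message from $i$ to $j$ corresponds to a subspace $V_{ij}\subseteq V_i$, which we enlarge if necessary to have dimension $\beta$. Any $k$ of the spaces $\iota_iV_i$ span $(\F^B)^*$, and $\iota_jV_j\subseteq\sum_{i\ne j}\iota_iV_{ij}$.

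Define the space of relations
\[
L=\Bigl\{(u_i)\in\bigoplus_{i\in[N]}V_i:\ \sum_i\iota_iu_i=0\Bigr\},
\]
with coordinate projections $\pi_i$. The repair condition provides subspaces $L_j\subseteq L$ of dimension $\alpha$ such that $\pi_j$ is injective on $L_j$ and $\pi_iL_j\subseteq V_{ij}$ for $i\ne j$.

Let $\nu_{i,A}$ be the slope measure of $(V_i;(V_{il})_{l\in A})$, where $i\notin A$. Let $\nu$ and $\nu'$ be its averages over all such pairs with $|A|=k$ and $|A|=k-1$, respectively. Let $\eta_K$ be the slope measure of $(L;(L_j)_{j\in K})$, and let $\eta$ be its average over $|K|=k$. By \eqref{eq:slopes} at $t=0$,
\begin{equation}\label{eq:mean}
\int s\,d\nu=k\beta.
\end{equation}

\begin{lemma}\label{lem:three}
Let $g:\mathbb R\to\mathbb R$ be convex and vanish on $(-\infty,0]$. Then
\begin{equation}\label{eq:compare}
\int s\,g(s-1)\,d\eta\le k\int g\,d\nu'\le\int\bigl((k-s)g(s)+s\,g(s-1)\bigr)\,d\nu.
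\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{eq:lift}
\int(s-t)_+\,d\eta\ge k\phi-t\rho+q\int(s-t)_+\,d\nu.
\end{equation}
\end{lemma}
\begin{proof}
The function $g$ is a nonnegative mixture of the functions $(s-t)_+$ with $t\ge0$. So the second inequality in \eqref{eq:compare} follows by averaging \eqref{eq:delete}.

For the first, fix $K$, $l\in K$ and $t\ge0$. Let $F$ be the largest maximizer for $(L;(L_j)_{j\in K})$ at $t+1$. Let $G$ be the largest maximizer for $(V_l;(V_{lj})_{j\in K\setminus l})$ at $t$. Put
\[
G'=G+\pi_lF,\qquad F'=F\cap\pi_l^{-1}G,\qquad\delta=\dim(G'/G)=\dim(F/F').
\]
Let $\delta_j\le\delta$ be the dimension of the image of $F\cap L_j$ in $G'/G$. Maximality of $F$ gives
\[
\sum_{j\in K}\delta_j=\deg F-\deg F'\ge(t+1)\delta.
\]
Since $\pi_lL_j\subseteq V_{lj}$ for $j\ne l$, we get $\deg G'-\deg G\ge\sum_{j\ne l}\delta_j\ge t\delta$. Thus $G'$ is a maximizer, so $G'=G$. As $\pi_l$ is injective on $L_l$, this gives $\dim G\ge\dim(F\cap L_l)$. Summing over $l\in K$ and using \eqref{eq:slopes},
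\[
\sum_{l\in K}\nu_{l,K\setminus l}[t,\infty)\ge\int_{[t+1,\infty)}s\,d\eta_K.
\]
Integrate against $g'(t)\,dt\ge0$ and average over $K$.

For \eqref{eq:lift}, fix $K$ and choose subspaces $U_i\subseteq V_i$ for the $q$ nodes $i\notin K$. Let $X$ be the space of relations with $u_i\in U_i$ for all such $i$. Since the nodes in $K$ span $(\F^B)^*$,
\[
\dim X=\rho+\sum_{i\notin K}\dim U_i.
\]
For $j\in K$, the condition at node $i$ has codimension at most $\beta-\dim(U_i\cap V_{ij})$ in $L_j$. Hence
\[
\dim(X\cap L_j)\ge\phi+\sum_{i\notin K}\dim(U_i\cap V_{ij}).
\]
Therefore $v_t(X)\ge k\phi-t\rho+\sum_{i\notin K}v_t(U_i)$. Maximize over each $U_i$ and average over $K$.
\end{proof}

\subsection{The test function}
On $[0,k)$ the function $s/(k-s)$ is nonnegative, increasing and convex. A product of nonnegative nondecreasing convex functions is again such a function. Induction over unit intervals in \eqref{eq:h} therefore shows that $h$ is convex on $(-\infty,k)$ and strictly increasing on $[0,k)$.

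\begin{proof}[Proof of \eqref{eq:linear}]
Put $x=k\phi/\rho-1$. By \eqref{eq:cutset}, $x\le k-1$. We may assume $x>0$. Let $\lambda$ be the left derivative of $h$ at $x$. Let $g$ equal $h$ on $(-\infty,x]$ and continue it affinely with slope $\lambda$, so that $g\le h$ on $(-\infty,k)$.

The function $s\,g(s-1)$ is convex, and its left derivative at $x+1$ is
\[
\Lambda=h(x)+(x+1)\lambda.
\]
Let $p(s)$ equal $s\,g(s-1)$ for $s\le x+1$ and continue it affinely with slope $\Lambda$. Then $p(s)\le s\,g(s-1)$. Moreover $p(s)=\int(s-t)_+\,d\omega(t)$ for a nonnegative measure $\omega$ on $[0,x+1]$ with
\[
\int d\omega=\Lambda,\qquad\int t\,d\omega=(x+1)\Lambda-p(x+1)=(x+1)^2\lambda.
\]
Integrate \eqref{eq:lift} against $\omega$ and combine the result with \eqref{eq:compare}. Writing
\[
J(s)=(k-s)g(s)+s\,g(s-1)-q\,p(s),
\]
we obtain
\begin{equation}\label{eq:J}
\int J\,d\nu\ge k\phi\Lambda-\rho(x+1)^2\lambda=k\phi\,h(x).
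\end{equation}

We claim that $J(s)\le s$ on $[0,k]$. For $s\le x+1$ we have $J(s)=(k-s)g(s)-e\,s\,h(s-1)$. This is at most $s$ by $g\le h$ and \eqref{eq:h}, the case $s=k$ being trivial. For $s\ge x+1$ we have $J(s)=kg(s)-\lambda s-q\,p(s)$, which is affine with slope $(k-1)\lambda-q\Lambda$. Differentiating $(k-s)h(s)=s+e\,s\,h(s-1)$ from the left at $x$, and using that $h$ is nondecreasing and convex, gives
\[
(k-x)\lambda\le1+h(x)+e\,h(x)+e\,x\lambda.
\]
Hence $(k-1)\lambda\le1+q\,h(x)+(qx-1)\lambda\le1+q\Lambda$. The slope is thus at most $1$, which proves the claim. Now \eqref{eq:mean} and \eqref{eq:J} give $k\beta\ge k\phi\,h(x)$.
\end{proof}

\section{Consequences for the tradeoff}\label{sec:consequences}
Put $\beta_0=0$. Pascal's rule applied to \eqref{eq:cascade} gives
\begin{equation}\label{eq:params}
\beta_\mu=e\beta_{\mu-1}+\binom{k-1}{\mu-1},\qquad
\phi_\mu=\alpha_\mu-q\beta_\mu=\binom{k-1}{\mu},\qquad
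\rho_\mu=\binom{k}{\mu+1}.
\end{equation}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:main}--\ref{thm:linear}]
Let $d=k$. Then \eqref{eq:cascade} reduces to \eqref{eq:vertices}. At $P_\mu$, with $B=1$, the right side of \eqref{eq:main} exceeds the left by
\[
r(r-1)\frac{\mu+1}{\mu}+(\mu+1)-r(r+1)=\frac{(\mu-r)(\mu+1-r)}{\mu}.
\]
So for $2\le r\le k$ the $r$th inequality is tight at $P_{r-1}$ and $P_r$. The case $r=1$ gives the horizontal line through $P_1$, and $B=k\alpha$ gives the vertical line through $P_k$. These $k+1$ inequalities therefore cut out the upward closure of the convex hull of $P_1,\ldots,P_k$. That set is contained in $\T(n,k,k)$, which proves Theorem~\ref{thm:main}.

For general $d$, the binomial theorem gives $e\beta_{k-1}=q^{k-1}-1$, and \eqref{eq:params} gives $e\beta_{k-2}=\beta_{k-1}-(k-1)$. Both are polynomial identities in $e$, so
\[
\beta_{k-1}=\sum_{m=1}^{k-1}q^{m-1},\qquad\beta_{k-2}=\sum_{m=1}^{k-1}(k-1-m)q^{m-1}.
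\]
The pair $(\phi_\mu,\rho_\mu)$ equals $(0,0)$, $(1,1)$ and $(k-1,k)$ for $\mu=k$, $k-1$ and $k-2$, respectively. Thus $\rho\ge\phi$ is tight at $P_k$ and $P_{k-1}$, while \eqref{eq:edge} is tight at $P_{k-1}$ and $P_{k-2}$. Convexity completes the proof of Theorem~\ref{thm:edge}.

Finally, let $\mu\le k-1$. By \eqref{eq:params} we have $k\phi_\mu/\rho_\mu-1=\mu$, and induction using \eqref{eq:h} gives $h(\mu)=\beta_\mu/\phi_\mu$. So the cascade code attains equality in \eqref{eq:linear}. A larger $B$ with the same $\alpha$ and $\beta$ would decrease $\rho$ and strictly increase the right side. For $\mu=k$, use $B\le k\alpha$. This proves Theorem~\ref{thm:linear}.
\end{proof}

In particular, for $d=k$ the region does not depend on $n$, and nonlinear codes do not enlarge it.

Shah, Rashmi, Kumar and Ramchandran~\cite{SRKR} showed that exact repair cannot attain the interior points of the functional-repair curve of~\cite{DGWWR}, with the possible exception of a piece next to the minimum-storage point. We can now say exactly how much of that piece is attainable.

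\begin{corollary}[Where exact repair meets the cut-set bound]\label{cor:cutset}
Let $k\ge2$. A point with $B=(k-1)\alpha+q\beta$ and $q\beta\le\alpha\le(q+1)\beta$ belongs to $\T(n,k,d)$ if and only if
\[
\alpha\le\Bigl(q+\frac{1}{1+q+\cdots+q^{k-2}}\Bigr)\beta.
\]
\end{corollary}
\begin{proof}
On this segment $\rho=\phi\ge0$, so \eqref{eq:edge} becomes the stated condition. The points satisfying it form the segment $P_kP_{k-1}$.
\end{proof}

\section{Checks and scope}
No step relies on a computer. The general formulas reproduce the known small cases. With $r=2$ and $d=3$, inequality \eqref{eq:main} is Tian's $3B\le4\alpha+6\beta$~\cite{Tian}. With $d=4$ and $r=2,3$, it gives $3B\le5\alpha+10\beta$ and $6B\le15\alpha+10\beta$, as in~\cite{Tian5}. For $k=3$, the path in Theorem~\ref{thm:edge} is the whole polygon, in agreement with~\cite{Sasi}.

The case $d=k$ is now complete, but the conjecture for $d>k\ge4$ is not settled here. For arbitrary codes we do not obtain the edges between $P_1$ and $P_{k-2}$. For linear codes we obtain their endpoints, but not the edges themselves.

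\end{document}
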